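\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remarks}[lemma]{Remarks}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wdim}[1]{\dim^{\bG}_{\mathrm{WLT}}(#1)}

\title{Averaging and semicontinuity of equivariant dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chirvasitu and Passer that the weak local-triviality dimension is upper semicontinuous along a field of $C^*$-algebras. The original argument treats cyclic groups of order $2^m$ and depends on an equivariant projectivity theorem. Ours inverts one matrix and averages over the group, and it applies to every finite group. Independently of this, we shorten the proof of their theorem on ergodic actions and remove its Kac-type hypothesis.
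\end{abstract}

\section{Introduction}\label{se:intro}

By the Borsuk-Ulam Theorem, it takes at least $n+1$ odd, continuous, real-valued functions on $\bS^n$ to have no common zero. The same count can be made for a $\bZ/2$-action on any unital $C^*$-algebra: one asks for the least $n$ such that
\[
a_0^2+\cdots+a_n^2
\]
is invertible for some odd self-adjoint elements $a_i$. The answer is the \emph{weak local-triviality dimension} of the action, an invariant defined for all compact quantum groups by Gardella, Hajac, Tobolski and Wu \cite[Definition 3.1]{ghtw}.

Chirvasitu and Passer \cite{cp} investigate what happens to this number when the algebra is deformed. It can jump: for the antipodal action, it is $3$ on the classical $3$-sphere and $1$ on each noncommutative $\theta$-deformation \cite[Example 3.18]{cp}. Their general continuity result \cite[Theorem 3.17]{cp}, which is our main concern, says that for $\bZ/2^m$-actions the dimension of the fibers of a field is always upper semicontinuous.

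The difficulty is that the dimension is witnessed by positive elements whose translates are \emph{exactly} orthogonal, and this relation must be carried from one fiber to its neighbors. In \cite{cp} that step is delegated to the equivariant projectivity of $C_0((0,1])\otimes C(\bZ/2^m)$, due to Phillips, S{\o}rensen and Thiel \cite[Proposition 2.10]{pst}. Their proof lifts an odd self-adjoint element, splits it into positive and negative parts, and continues by induction on $m$ inside hereditary subalgebras. They remark that the case of a general finite group appears to be hard. For projections, as opposed to positive elements, the analogous perturbation problem is solved for all finite groups by Phillips \cite[Theorem 2.6]{phil}, using an iterative scheme.

Here we replace projectivity with an explicit formula. Nearly orthogonal subspaces are exactly orthogonal for a suitable inner product, which can be written down by inverting a Gram matrix. If a finite group permutes the subspaces, that inner product can be made invariant by averaging. These two ideas are classical: they underlie L\"owdin's symmetric orthogonalization \cite{low} and Weyl's unitary trick. We show that they apply to positive elements of a $C^*$-algebra after the customary cut-down $a\mapsto(a-\varepsilon)_+$. The surrounding strategy, to lift the witnesses and then use that invertibility is an open condition, is that of \cite{cp}.

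Section~\ref{se:prel} sets up notation for fields. Section~\ref{se:field} proves semicontinuity for all finite groups, using no outside result beyond the continuous functional calculus. Section~\ref{se:erg}, which is independent of that proof, gives a direct argument for \cite[Theorem 3.21]{cp}, the source of free actions with infinite weak dimension.

\section{Preliminaries}\label{se:prel}

Let $X$ be a compact Hausdorff space and $\bG$ a finite group with identity $e$. A unital \emph{$\bG$-$C(X)$-algebra} is a unital $C^*$-algebra $A$, together with a unital morphism from $C(X)$ to the center of $A$ and an action $\alpha$ of $\bG$ that fixes the image of that morphism pointwise. Its \emph{fiber} at $x\in X$ is $A_x:=A/J_x$, where $J_x$ is the closed ideal generated by the functions vanishing at $x$. Each fiber inherits the action. We abbreviate
\[
a(x):=a+J_x\in A_x,\qquad a_g:=\alpha_g(a).
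\]
Evaluation at $x$ is equivariant and commutes with functional calculus. The algebra $M_{\bG}(A)$ of matrices indexed by $\bG$ is again a $C(X)$-algebra, with fibers $M_{\bG}(A_x)$.

The field need not be continuous. The following standard facts are all we use about it.

\begin{lemma}\label{le:open}
Let $A$ be a unital $C(X)$-algebra, $a\in A$ and $x\in X$.
\begin{enumerate}[(1)]
\item If $a(x)=0$, then $\|a(y)\|\to0$ as $y\to x$.
\item If $a(x)$ is invertible, then so is $a(y)$ for all $y$ near $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) is clear for $a=\varphi b$ with $b\in A$, $\varphi\in C(X)$ and $\varphi(x)=0$, since then $a(y)=\varphi(y)b(y)$. Such elements span a dense subspace of $J_x$, and evaluations are contractive. For (2), choose $b$ with $b(x)=a(x)^{-1}$. By (1), both $ab-1$ and $ba-1$ have norm less than $1$ in all nearby fibers.
\end{proof}

\section{Weak Dimension along a Field}\label{se:field}

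We begin with the definition from \cite[Definition 3.1]{ghtw}, in which $t\in C_0((0,1])$ is the coordinate function and $\bG$ acts on $C(\bG)$ by translation.

\begin{definition}\label{def:wlt}
For an action of $\bG$ on a unital $C^*$-algebra $B$, we have $\wdim{B}\le n$ if there are equivariant $*$-homomorphisms $\rho_0,\ldots,\rho_n\colon C_0((0,1])\otimes C(\bG)\to B$ such that $\sum_i\rho_i(t\otimes1)$ is invertible. The dimension is the least such $n\ge0$, or $\infty$ if there is none.
\end{definition}

Call $a\in B$ a \emph{tower} if $a\ge0$ and $a_ga_h=0$ for all $g\ne h$. As $\bG$ is finite, $C_0((0,1])\otimes C(\bG)$ is a direct sum of copies of $C_0((0,1])$, permuted simply transitively. An equivariant morphism $\rho$ therefore amounts to a tower $a$ of norm at most $1$, namely the image of $t$ in one summand, and $\rho(t\otimes1)=\sum_g a_g$. The norm bound can always be arranged by rescaling, so
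\begin{equation}\label{eq:towers}
\wdim{B}\le n
\iff
\sum_{i=0}^n\sum_{g\in\bG}a^{(i)}_g\ \text{ is invertible for some towers }a^{(0)},\ldots,a^{(n)}\in B.
\end{equation}

Averaging produces a tower from any solution $z$ of a system of \emph{linear} equations.

\begin{lemma}\label{le:avg}
Suppose $p,z\in B$ satisfy $p\ge0$ and $p_gz=0$ for all $g\ne e$. Put $T:=\sum_{k\in\bG}z_kz_k^*$. Then $c:=T^{1/2}pT^{1/2}$ is a tower.
\end{lemma}

\begin{proof}
Translating the hypothesis gives $p_gz_k=0$ whenever $g\ne k$. For $g\ne h$, every term of
\[
p_gTp_h=\sum_k(p_gz_k)(p_hz_k)^*
\]
thus vanishes. Since $T$ is invariant, $c_gc_h=T^{1/2}p_gTp_hT^{1/2}=0$.
\end{proof}

The case $\bG=\bZ/2^m$ of the next result is \cite[Theorem 3.17]{cp}.

\begin{theorem}\label{th:main}
For every finite group $\bG$ and every unital $\bG$-$C(X)$-algebra $A$, the function
\[
X\ni x\longmapsto\wdim{A_x}\in\bZ_{\ge0}\sqcup\{\infty\}
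\]
is upper semicontinuous.
\end{theorem}

\begin{proof}
Suppose towers $a^{(0)},\ldots,a^{(n)}\in A_x$ witness $\wdim{A_x}\le n$. Fix $\varepsilon>0$ so small that the sum in \eqref{eq:towers} stays invertible when each $a^{(i)}$ is replaced by $(a^{(i)}-\varepsilon)_+$. For each $a=a^{(i)}$ we will find $c=c^{(i)}\in A$ such that
\begin{equation}\label{eq:goal}
c(x)=(a-\varepsilon)_+\qquad\text{and}\qquad c(y)\text{ is a tower for all $y$ near $x$}.
\end{equation}
This suffices: $\sum_{i,g}c^{(i)}_g$ is then invertible at $x$, hence near $x$ by Lemma~\ref{le:open}(2), so that $\wdim{A_y}\le n$ for all $y$ near $x$.

Lift $a$ to a positive element $b\in A$, and set
\[
p:=(b-\varepsilon)_+,\qquad f:=\min(b/\varepsilon,1).
\]
Then $pf=fp=p$. Also $f(x)$ is a tower, being a nonnegative function of $a$ that vanishes at $0$. Define a self-adjoint matrix $N\in M_{\bG}(A)$ by
\[
N_{g,g}:=1,\qquad N_{g,h}:=f_gf_h\quad(g\ne h).
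\]
We have $N(x)=1$ because $f(x)$ is a tower, and $p_gf_h=p_gN_{g,h}$ for all $g,h$ because $p_gf_g=p_g$. Let $Y:=\max(N,\tfrac12)^{-1}$. For $y$ near $x$, Lemma~\ref{le:open}(1) gives $N(y)\ge\frac12$, so $Y(y)=N(y)^{-1}$. Now put
\[
z:=\sum_h f_hY_{h,e},\qquad T:=\sum_k z_kz_k^*,\qquad c:=T^{1/2}pT^{1/2}.
\]

For $g\ne e$, the element
\[
p_gz=\sum_h p_gN_{g,h}Y_{h,e}=p_g\,(NY)_{g,e}
\]
vanishes at every $y$ near $x$. By Lemma~\ref{le:avg}, applied in $A_y$, the element $c(y)$ is a tower.

In the fiber at $x$ itself we have $Y=1$, so $z=f$ and $T=\sum_k f_k^2$. There $f_kp=f_kfp=0$ for $k\ne e$, which gives $Tp=p$ and hence $T^{1/2}p=p=pT^{1/2}$. Thus $c(x)=p(x)=(a-\varepsilon)_+$, and \eqref{eq:goal} holds.
\end{proof}

\begin{remarks}
\begin{enumerate}[(1),wide=0pt]
\item The proof neither uses nor establishes equivariant projectivity. It lifts only a cut-down of the given tower, and only over a neighborhood of $x$. The weak dimension requires no more than that.

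\item One cannot replace ``finite'' by ``compact'' in Theorem~\ref{th:main}. Semicontinuity fails for the $\bT^2$-action on the field of noncommutative $2$-tori \cite[Example 3.20]{cp}.
\end{enumerate}
\end{remarks}

\section{Ergodic actions}\label{se:erg}

Now let $(C(\bG),\Delta)$ be a compact quantum group with Haar state $h$, and let $C_r(\bG)$ be the image of $C(\bG)$ in the GNS representation of $h$. An \emph{action} on a nonzero unital $C^*$-algebra $A$ is a coassociative unital morphism $\delta\colon A\to A\otimes C(\bG)$ such that $(1\otimes C(\bG))\delta(A)$ has dense span. It is \emph{ergodic} if $\delta(a)=a\otimes1$ only for scalar $a$.

Definition~\ref{def:wlt} applies unchanged. The \emph{plain} local-triviality dimension requires the sum there to equal $1$. Of the \emph{strong} dimension \cite[Definition 3.20]{ghtw} we need only that, by definition, it vanishes when there is a unital equivariant morphism $C(\bG)\to A$.

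We use one cited result, the Peter-Weyl theorem for actions (\cite[Theorem 1.5]{pod}; see \cite{dc} for general compact quantum groups). It states that $A$ is the closed linear span of the entries of those tuples $(a_1,\ldots,a_d)$ for which there is a unitary $(u_{ij})\in M_d(C(\bG))$ with
\begin{equation}\label{eq:pw}
\delta(a_j)=\sum_k a_k\otimes u_{kj},\qquad \Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}.
\end{equation}

The following is \cite[Theorem 3.21]{cp}, except that there (d) is deduced from the other conditions only for $\bG$ of Kac type. That proof relies on the structure theorem for order zero maps and on a bound for multiplicities in ergodic actions. We replace the first by a one-line identity. We replace the second by the computation behind the fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{mont}.

\begin{theorem}\label{th:erg}
For an ergodic action of any compact quantum group $\bG$ on $A$, the following are equivalent.
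\begin{enumerate}[(a)]
\item The weak, plain and strong dimensions are all zero.
\item The three dimensions are all finite.
\item The weak dimension is finite.
\item The canonical map $C(\bG)\to C_r(\bG)$ factors through an equivariant surjection $\pi\colon C(\bG)\to A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) $\Rightarrow$ (b) $\Rightarrow$ (c). Given (d), the maps $\pi$ and $\varphi\otimes v\mapsto\varphi(1)\pi(v)$ witness (a).

Assume (c). One of the morphisms $\rho$ of Definition~\ref{def:wlt} has $\rho(t\otimes1)\ne0$. This element is positive and invariant, so it is a scalar $\lambda>0$. Since
\[
\rho(t\otimes v)\rho(t\otimes w)=\rho(t\otimes1)\rho(t\otimes vw)=\lambda\rho(t\otimes vw),
\]
the formula $\pi(v):=\lambda^{-1}\rho(t\otimes v)$ defines a unital equivariant morphism $C(\bG)\to A$.

For a tuple as in \eqref{eq:pw}, put $s_i:=\sum_j a_j\pi(u_{ij})^*$. Unitarity of $(u_{ij})$ gives
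\[
\delta(s_i)=\sum_{k,l}a_k\pi(u_{il})^*\otimes\sum_j u_{kj}u_{lj}^*=s_i\otimes1
\qquad\text{and}\qquad
a_j=\sum_i s_i\pi(u_{ij}).
\]
The first equation makes each $s_i$ a scalar, and the second then puts each $a_j$ in the range of $\pi$. Hence $\pi$ is onto.

Finally, if $\pi(v)=0$, then $h(v)1=(\pi\otimes h)\Delta(v)=(\id\otimes h)\delta(\pi(v))=0$. So $h$ vanishes on the ideal $\ker\pi$, which is therefore annihilated by the GNS representation of $h$. This proves (d).
\end{proof}

\begin{example}
We recover \cite[Example 3.22]{cp}. For $q\ge2$, let $(\bZ/q)^2$ act on $M_q$ through conjugation by the clock and shift matrices. Each spectral subspace is spanned by a unitary, so the action is ergodic and free. As $M_q$ is not a quotient of a commutative algebra, Theorem~\ref{th:erg} shows that its weak dimension is infinite.
\end{example}

\end{document}
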